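# A short proof that symmetric operator spaces inherit the UMD property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Sukochev recently proved that if $E$ is a UMD symmetric function space, then so is the operator space $E(\mathcal M,\tau)$, with constants independent of the semifinite algebra $(\mathcal M,\tau)$. We give a short proof. Rescaling the trace dilates singular values. This gives an explicit embedding of $E(\mathcal M,\tau)$ into a Köthe–Bochner space $E(Y)$ with $Y$ UMD, and both norm estimates follow from one inequality for decreasing scalar functions. The same argument covers unitary ideals and function spaces on $(0,1)$.

## 1. Introduction

Write $\beta_u(X)$ for the UMD constant of a Banach space $X$ with exponent $u$. A *semifinite algebra* $(\mathcal M,\tau)$ is a von Neumann algebra with a faithful normal semifinite trace.

**Theorem 1** (Huang–Sukochev [HS]). *Let $E$ be a UMD symmetric Banach function space on $(0,\infty)$. Then $E(\mathcal M,\tau)$ is UMD for every semifinite algebra $(\mathcal M,\tau)$. Moreover, for every $1<u<\infty$ there is a constant $C_{E,u}$ such that $\beta_u(E(\mathcal M,\tau))\le C_{E,u}$ for all $(\mathcal M,\tau)$.*

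This answered a question recorded by Lust-Piquard and Pisier [LP] and by Pisier and Xu [PX, Problem 7.8]. The case $E=L^p$ is due to Bourgain [Bo] and to Berkson, Gillespie and Muhly [BGM]. Cobos treated Lorentz–Marcinkiewicz ideals, and Dodds and Sukochev treated reflexive Orlicz spaces; see [HS, §1] for references.

The only proof of Theorem 1 that I know of is the one in [HS]. It represents $E(\mathcal M,\tau)$ as a quotient, in four steps.

1. Exponents $p,q$ are chosen using the type and cotype of $E$.
2. A space $Z$ of operator sequences is constructed and shown to be closed in $E(L^p(\mathcal M))\oplus E(L^q(\mathcal M))$.
3. The sequences in $Z$ are shown to be summable, and summation is shown to map $Z$ boundedly into $E(\mathcal M,\tau)$.
4. This map is shown to be onto, by cutting an operator into infinitely many spectral layers and proving that their sum converges in measure.

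**What is new.** We replace this construction by a direct embedding.

**Theorem 2.** *Let $E$ be as in Theorem 1. There are $1<p<q<\infty$ and $C<\infty$, depending only on $E$, with the following property. For every semifinite algebra $(\mathcal M,\tau)$ there are a semifinite algebra $(\mathcal N,\nu)$ and a linear map*
$$V:E(\mathcal M,\tau)\to E(Y),\qquad Y=(L^p+L^q)(\mathcal N,\nu),$$
*such that $\|x\|\le\|Vx\|\le C\|x\|$ for all $x$.*

The value $Vx(t)$ is $x$ itself, placed in a copy of $\mathcal M$ whose trace has been divided by approximately $t$. So there is no sequence space to construct, no series of operators to sum, and no layer decomposition. Steps 2–4 are replaced by the scalar inequality (5) below and the observation that $Y$ is a quotient of $L^p(\mathcal N)\oplus L^q(\mathcal N)$. Type and cotype are not needed either.

We share with [HS] the idea of working with two exponents and two classical theorems, (A) and (B) below. We need these theorems only in qualitative form. No result of [HS] is used.

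In the language of interpolation, [HS] follows the $J$-method and we follow the $K$-method. Realizing a space as the diagonal in a sum of renormed spaces is a classical device (see [DFJP]), and our majorant $h$ is a discrete Calderón operator, as in Boyd's theorem [By]. The proof itself uses no interpolation theorem.

## 2. Notation and quoted facts

A *symmetric Banach function space* is a nonzero Banach space $E$ of measurable functions such that $g\in E$ and $f^*\le g^*$ imply $f\in E$ and $\|f\|_E\le\|g\|_E$. Here $f^*$ is the decreasing rearrangement of $|f|$. A standard example [KPS] is $L^p+L^q$, with norm
$$\inf\{\|g_1\|_p+\|g_2\|_q: f=g_1+g_2\}.$$

We use the countable triangle inequality: if $g_k\ge0$ and $\sum\|g_k\|_E<\infty$, then the pointwise sum lies in $E$ and has norm at most $\sum\|g_k\|_E$. Indeed, the norm limit of the series dominates every partial sum.

For a Banach space $Y$, the space $E(Y)$ consists of the strongly measurable $Y$-valued functions $G$ with $\|G(\cdot)\|_Y\in E$. Its norm is $\big\|\,\|G(\cdot)\|_Y\big\|_E$.

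The singular value function of a $\tau$-measurable operator $x$ is the finite nonincreasing function
$$\mu_t(x)=\inf\{\lambda\ge0:\ \tau(\mathbf 1_{(\lambda,\infty)}(|x|))\le t\},\qquad t>0 .$$
The space $E(\mathcal M)=E(\mathcal M,\tau)=\{x:\mu(x)\in E\}$ is a Banach space under the norm $\|\mu(x)\|_E$; see [KS]. For continuous increasing $\Phi$ with $\Phi(0)=0$, we have [FK, Corollary 2.8]
$$\tau(\Phi(|x|))=\int_0^\infty\Phi(\mu_t(x))\,dt. \tag{1}$$

The constant $\beta_u(X)$ is the least $\beta$ such that
$$\Big\|\sum_j\varepsilon_jd_j\Big\|_{L^u(X)}\le\beta\,\Big\|\sum_j d_j\Big\|_{L^u(X)}$$
for all finite $X$-valued martingale difference sequences $(d_j)$ and all signs $\varepsilon_j$. The space $X$ is UMD if $\beta_u(X)<\infty$ for one, equivalently every, $u\in(1,\infty)$.

We use the basic properties of UMD spaces [HNVW, Chapter 4]. If $X$ embeds in $X_1$ with distortion $K$, then $\beta_u(X)\le K\beta_u(X_1)$. The UMD property passes to finite direct sums and quotients. The constants $\beta_u(\ell^1_n)$ and $\beta_u(\ell^\infty_n)$ tend to infinity with $n$, because $\ell^1$ and $c_0$ are not UMD.

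Finally, we quote two theorems from the 1980s.

**(A)** *$L^p(\mathcal N,\nu)$ is UMD for every semifinite algebra $(\mathcal N,\nu)$ and every $1<p<\infty$* ([Bo], [BGM]; see [PX, Corollary 7.7]).

**(B)** *If $E$ is a UMD Banach function space over a $\sigma$-finite measure space and $Y$ is a UMD Banach space, then $E(Y)$ is UMD* (Rubio de Francia [R]; see also [Bu, Proposition 1.3]).

## 3. The proof

We begin with two standard lemmas, proved here for completeness. The first is the classical argument for nontriviality of the Boyd indices; compare [LT, §2.b].

**Lemma 3.** *Let $E$ be a UMD Banach function space. There is an integer $b\ge2$ such that any disjointly supported unit vectors $g_1,\dots,g_b\in E$ satisfy*
$$2\le\|g_1+\dots+g_b\|_E\le b-\tfrac12 .$$

*Proof.* Take $b$ so large that neither $\ell^\infty_b$ nor $\ell^1_b$ embeds in $E$ with distortion at most $2$. Put $S=\|\sum g_j\|$, and let $\max_j|a_j|=1$. By disjointness, $\|\sum a_jg_j\|=\|\sum|a_j|g_j\|$. Monotonicity of the norm and the triangle inequality give
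$$1\le\Big\|\sum a_jg_j\Big\|\le S,\qquad \sum|a_j|-(b-S)\le\Big\|\sum a_jg_j\Big\|\le\sum|a_j| .$$
If $S<2$, the first estimate embeds $\ell_b^\infty$ with distortion at most $2$. If $S>b-\frac12$, the second does the same for $\ell^1_b$, since $\sum|a_j|\ge1$. ∎

**Lemma 4.** *Let $F=L^p+L^q$ on $(0,\infty)$, where $1<p<q<\infty$. Then $F(\mathcal N)$ is UMD for every semifinite algebra $(\mathcal N,\nu)$.*

*Proof.* Addition is a bounded map $L^p(\mathcal N)\oplus L^q(\mathcal N)\to F(\mathcal N)$. By (A) and the open mapping theorem, it suffices to show that it is onto.

Let $y\in F(\mathcal N)$, and write $\mu(y)=g_1+g_2$ with $g_1\in L^p$ and $g_2\in L^q$. For $\Phi(r)=\min(r^p,r^q)$ we have $\Phi(\mu(y))\le|2g_1|^p+|2g_2|^q$. With $e=\mathbf 1_{(1,\infty)}(|y|)$, formula (1) gives
$$\|ye\|_p^p+\|y(1-e)\|_q^q=\nu(\Phi(|y|))<\infty .$$
So $y=ye+y(1-e)$ is in the range. ∎

### Proof of Theorem 2

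**The constants.** Take $b$ from Lemma 3. For a measurable function $g$ on $(0,\infty)$, the dilate $g(\cdot/b)$ has the same distribution as a sum of $b$ disjointly supported functions, each distributed as $g$. Hence $g\in E$ if and only if $g(\cdot/b)\in E$, and
$$2\|g\|_E\le\|g(\cdot/b)\|_E\le(b-\tfrac12)\|g\|_E .$$
Iterating, we obtain for all $g\in E$ and $k\in\mathbb Z$
$$\|g(b^k\,\cdot)\|_E\le\delta_k\|g\|_E,\qquad 
\delta_k=\begin{cases}2^{-k},&k\ge0,\\ (b-\frac12)^{|k|},&k<0.\end{cases}\tag{2}$$

Choose $1<p<q<\infty$ with $b^{1/p}>b-\frac12$ and $b^{1/q}<2$. Put
$$F=L^p+L^q,\qquad I_k=[b^k,b^{k+1}),\qquad w_k=\|\mathbf 1_{I_{k+1}}\|_F .$$
Then $w_k\le b^2\min(b^{k/p},b^{k/q})$. Comparison with two geometric series gives
$$C:=\sum_{k\in\mathbb Z}w_k\delta_k<\infty. \tag{3}$$

**The map.** Let $\mathcal N=\bigoplus_{n\in\mathbb Z}\mathcal M$, with the faithful normal semifinite trace
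$$\nu\big((y_n)_n\big)=\sum_{n}b^{-n}\tau(y_n),$$
and let $Y=F(\mathcal N)$. For a $\tau$-measurable $x$, let $\iota_nx$ be the operator equal to $x$ in the $n$th summand and to $0$ in the others. For $\lambda\ge 0$ we have
$$\nu(\mathbf 1_{(\lambda,\infty)}(|\iota_nx|))=b^{-n}\tau(\mathbf 1_{(\lambda,\infty)}(|x|)).$$
So $\iota_nx$ is $\nu$-measurable and
$$\mu_s(\iota_nx)=\mu_{b^ns}(x),\qquad s>0. \tag{4}$$
Define
$$Vx(t)=\iota_nx\qquad\text{for }t\in I_n .$$
This is linear in $x$.

**The estimate.** Let $x\in E(\mathcal M)$. Put $f=\mu(x)$ and
$$h(t)=\sum_{k\in\mathbb Z}w_kf(b^kt).$$
By (2) and (3), $h\in E$ and $\|h\|_E\le C\|f\|_E$. Since $h$ is nonincreasing and finite almost everywhere, it is finite everywhere.

Fix $t\in I_n$. If $s<1$, then $b^ns<t$. If $s\in I_{k+1}$, then $b^ns>b^kt$. Since $f$ is nonincreasing,
$$\boxed{\;f(t)\,\mathbf 1_{(0,1)}(s)\ \le\ f(b^ns)\ \le\ \sum_{k\in\mathbb Z}f(b^kt)\,\mathbf 1_{I_{k+1}}(s)\qquad(s>0).\;}\tag{5}$$
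By (4), the middle term is $\mu_s(Vx(t))$. Take the $F$-norm in $s$, noting that $\|\mathbf 1_{(0,1)}\|_F=1$ by Hölder's inequality. We find that $Vx(t)\in Y$ and
$$f(t)\le\|Vx(t)\|_Y\le h(t).$$
The function $Vx$ is constant on each $I_n$, so it is strongly measurable. Taking the $E$-norm in $t$ gives
$$\|x\|_{E(\mathcal M)}\le\|Vx\|_{E(Y)}\le C\|x\|_{E(\mathcal M)} .$$
This proves Theorem 2. ∎

### Proof of Theorem 1

Let $F$ and $C$ be as above. By Lemma 4 and (B), the space $E(F(\mathcal N))$ is UMD for every semifinite algebra $\mathcal N$. It follows that
$$B_u:=\sup_{(\mathcal N,\nu)}\beta_u\big(E(F(\mathcal N))\big)<\infty .$$
Indeed, for any sequence $(\mathcal N_j,\nu_j)$, all the spaces $E(F(\mathcal N_j))$ embed isometrically in the single UMD space $E\big(F(\bigoplus_j\mathcal N_j,\bigoplus_j\nu_j)\big)$.

Theorem 2 now gives $\beta_u(E(\mathcal M,\tau))\le CB_u$, and this bound depends only on $E$ and $u$. ∎

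## 4. Unitary ideals and finite traces

This section is not needed for Theorem 1. In [HS, §5], the two variants below are deduced by extending $E$ to a UMD space on $(0,\infty)$. That uses a theorem of Johnson, Maurey, Schechtman and Tzafriri in case (a), and an inequality of Montgomery-Smith in case (b). Our proof applies to both directly.

**Theorem 5** ([HS]).

*(a) If $E$ is a UMD symmetric Banach function space on $(0,1)$ and $\tau(1)=1$, then $\beta_u(E(\mathcal M,\tau))\le C_{E,u}<\infty$ for $1<u<\infty$.*

*(b) If $E$ is a UMD symmetric Banach sequence space, then the ideal $C_E$ is UMD. Here $C_E$ consists of the compact operators $x$ on $\ell^2$ whose singular values $(s_m(x))_{m\ge1}$ lie in $E$, with norm $\|(s_m(x))\|_E$.*

*Proof.* In (a), let $T=(0,1)$ and $f=\mu(x)$. In (b), let $T=\{1,2,\dots\}$, give $\mathcal M=B(\ell^2)$ its usual trace, and let $f(t)=s_{\lceil t\rceil}(x)$. In both cases $f$ is nonincreasing on $(0,\infty)$ and equals $\mu(x)$ almost everywhere.

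Take $b$ from Lemma 3 and put $f_k=f(b^k\,\cdot)|_T$, so that $\|x\|=\|f_0\|_E$. The proofs of Theorems 2 and 1 apply with $t$ restricted to $T$, once we have the analogue of (2), namely $\|f_k\|_E\le\delta_k\|f_0\|_E$. This follows by induction from Lemma 3 and the following observations.

(a) For $k\ge0$, the function $f_{k+1}$ is supported in $(0,1/b)$, and $f_k$ is distributed as a sum of $b$ disjoint translates of it. For $k\le0$, the function $f_{k-1}$ is distributed as a sum of $b$ disjoint translates of $f_k\mathbf 1_{(0,1/b)}$.

(b) Let $(Ra)(m)=a(\lceil m/b\rceil)$, which is a sum of $b$ disjoint copies of the sequence $a$. Then $Rf_{k+1}\le f_k$ for $k\ge0$, and $f_{k-1}=Rf_k$ for $k\le0$. ∎
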